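\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator*{\essosc}{ess\,osc}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dxt}{\,\mathrm{d}x\mathrm{d}t}
\allowdisplaybreaks

\begin{document}

\title[A short proof of continuity via nonlinear potentials]
{A short proof of continuity for doubly degenerate parabolic equations with lower order terms via nonlinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Q.~Li's continuity theorem for bounded nonnegative weak solutions of equations modelled on
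\[
\partial_tu-\operatorname{div}(u^{m-1}|Du|^{p-2}Du)=f,\qquad m>1,\quad 2<p<n,
\]
with lower order terms in nonlinear Kato classes. The oscillation estimate in terms of potentials is recovered as well. The proof uses one energy inequality, one iteration with explicitly prescribed levels, and the Poincar\'e inequality on a single time slice.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^n$ be a bounded domain and $\Omega_T=\Omega\times(-T,0)$. The subject of this note is the continuity of nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu-\operatorname{div}A(x,t,u,Du)=f\qquad\text{in }\Omega_T,
\end{equation}
where $f=f(x)\in L^1_{\loc}(\Omega)$ may change sign. The measurable vector field $A$ is subject only to
\begin{equation}\label{A}
\begin{cases}
\langle A(x,t,u,\xi),\xi\rangle\ge C_0u^{m-1}|\xi|^p,\\
|A(x,t,u,\xi)|\le C_1u^{m-1}|\xi|^{p-1}+g(x)u^{\frac{m-1}{p}},
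\end{cases}
\end{equation}
with constants $C_0,C_1>0$ and a nonnegative function $g\in L^{p/(p-1)}_{\loc}(\Omega)$. The exponents lie in the doubly degenerate range $m>1$, $2<p<n$. For sufficiently integrable lower order terms, H\"older continuity goes back to Ivanov \cite{I} and Porzio and Vespri \cite{PV}, and rests on DiBenedetto's method of intrinsic scaling \cite{Di}. Signed solutions are treated in \cite{BDLS}.

Rougher lower order terms are measured by nonlinear potentials, following the work of Kilpel\"ainen and Mal\'y \cite{KM} on elliptic equations. Their technique was carried over to parabolic $p$-Laplace equations in \cite{LS,LSS}, to porous medium equations in \cite{BDG}, and to pointwise bounds for doubly degenerate equations in \cite{St}. Continuity for \eqref{eq}--\eqref{A} was proved by Li \cite{Li}, who later applied the same scheme to double-phase equations \cite{Li2}. The relevant potentials are
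\begin{align*}
F_1(R)&=\sup_{x\in\Omega}\int_0^R\Big(r^{p-n}\int_{B_r(x)\cap\Omega}g^{\frac p{p-1}}\dy\Big)^{\frac1p}\frac{\mathrm dr}{r},\\
F_2(R)&=\sup_{x\in\Omega}\int_0^R\Big(r^{p-n}\int_{B_r(x)\cap\Omega}|f|\dy\Big)^{\frac1{p-1}}\frac{\mathrm dr}{r}.
\end{align*}
In \cite{Li}, $F_2$ is displayed with $f$ in place of $|f|$. The proofs there use $|f|$, as is necessary when $f$ changes sign.

\begin{definition}\label{def}
Let $\alpha=\frac{m+p-2}{p-1}$. A function $u\ge0$ with
\[
u\in C_{\loc}(-T,0;L^2_{\loc}(\Omega)),\qquad u^\alpha\in L^p_{\loc}(-T,0;W^{1,p}_{\loc}(\Omega))
\]
is a weak solution of \eqref{eq}--\eqref{A} if
\begin{equation}\label{weak}
\int_Uu\varphi\dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_U\big(-u\partial_t\varphi+\langle A(x,t,u,Du),D\varphi\rangle\big)\dxt
=\int_{t_1}^{t_2}\!\!\int_Uf\varphi\dxt
\end{equation}
for all open $U\Subset\Omega$, all $[t_1,t_2]\subset(-T,0)$ and all bounded $\varphi$ in $W^{1,2}(t_1,t_2;L^2(U))\cap L^p(t_1,t_2;W_0^{1,p}(U))$. Here $Du$ stands for $\alpha^{-1}u^{1-\alpha}\chi_{\{u>0\}}Du^\alpha$.
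\end{definition}

Our purpose is to give a short proof of the following result, which is \cite[Theorem 1.2]{Li}.

\begin{theorem}\label{main}
Let $u$ be a nonnegative, locally bounded weak solution of \eqref{eq}--\eqref{A}. If $F_1(R)+F_2(R)\to0$ as $R\downarrow0$, then $u$ has a continuous representative in $\Omega_T$.
\end{theorem}

We deduce it from an oscillation estimate, in which the potentials carry the same exponents as in \cite[Section 5]{Li}. By the \emph{data} we mean $n,m,p,C_0,C_1$.

\begin{theorem}\label{estimate}
There are $\beta,\gamma>0$, depending only on the data, with the following property. Let $M>0$ and $Q_\rho=B_\rho(x_0)\times(t_0-M^{3-m-p}\rho^p,t_0)$. If $Q_R\Subset\Omega_T$ and $u$ is a weak solution with $0\le u\le M$ in $Q_R$, then for $0<\rho\le R$,
\begin{equation}\label{osc}
\essosc_{Q_\rho}u\le\gamma M\Big(\frac\rho R\Big)^\beta+\gamma\Big(F_1(R)^{\frac p{p+m-1}}+F_2(R)^{\frac{p-1}{p+m-2}}\Big).
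\end{equation}
\end{theorem}

The proof in \cite{Li} follows the two alternatives of \cite[Chapter III]{Di}. It needs three De Giorgi type lemmas, each with its own Kilpel\"ainen--Mal\'y iteration, two lemmas on propagation in time, and a measure shrinking lemma. Two changes remove most of this work.

First, in \cite{LS,LSS,Li} each level of the iteration is chosen by solving an equation that involves $u$. We write all the levels down in advance, using a slowly varying majorant of the dyadic pieces of the potentials. The iteration then becomes an induction on a single quantity.

Second, we start the iteration from smallness of a level set at \emph{one time}. A logarithmic estimate and the Poincar\'e inequality provide a time at which either the set where $u$ is near its upper bound, or the set where $u$ is near its lower bound, is small. The same lemma handles both cases. No separate propagation of measure is needed, nor the expansion of positivity of \cite{DGV} on which the proof of H\"older continuity in \cite{GSV} is based.

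Several ingredients are borrowed. The bounded test function and the iteration over shrinking balls come from \cite{KM}. The cylinders, the exponent $q$ and the Lebesgue point argument of Sect.~3 come from \cite{LS,LSS}. The majorant is a frequency envelope in the sense of Tao \cite{T}. Combining a logarithmic gradient bound with the Poincar\'e inequality is Moser's idea \cite{Mo}; see \cite{Ku} for negative powers as test functions in degenerate parabolic equations. The time derivative is handled by the convexity argument of \cite{AL}, and $u^\alpha$ is a customary unknown, as in \cite{BDLS}. Related De Giorgi type lemmas for homogeneous equations are surveyed in \cite{DMV}. None of these works is needed to follow the proof.

Sect.~2 contains the energy inequality and Sect.~3 the De Giorgi type lemma. The oscillation is reduced in Sect.~4, and both theorems are proved in Sect.~5.

\section{Preliminary material and a Caccioppoli inequality}

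The letter $\gamma$ denotes positive constants that depend only on the data, and $s_\pm=\max\{\pm s,0\}$. Besides the Sobolev and Poincar\'e inequalities, we use the Lebesgue differentiation theorem for the doubling metric $\max\{|x|,|t|^{1/p}\}$, see \cite[Chapter I]{S}: if $V$ is locally integrable, then its averages over $B_\rho(x)\times(t-\rho^p,t)$ tend to $V(x,t)$ as $\rho\to0$, for almost every $(x,t)$.

Let $u$ be a locally bounded weak solution. Since $u$ is continuous in time with values in $L^2_{\loc}$, a bound that holds almost everywhere in a cylinder holds almost everywhere on each of its time slices. We put
\[
w=u^\alpha,\qquad b(s)=s^{1/\alpha},\qquad \mathbf A=A(x,t,u,Du),
\]
so that $u=b(w)$. Because $m-1=(p-1)(\alpha-1)$, the conditions \eqref{A} give
\begin{equation}\label{Aw}
\langle\mathbf A,Dw\rangle\ge\gamma^{-1}|Dw|^p,\qquad|\mathbf A|\le\gamma|Dw|^{p-1}+M^{\frac{m-1}p}g\qquad\text{where }u\le M.
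\end{equation}
As $\alpha>1$, the function $b$ is concave, and for $l>0$, $s\ge0$,
\begin{equation}\label{b}
b'(l/2)\le2b'(l),\qquad|b(s)-b(l)|\le\frac{b(l)}l|s-l|=\alpha b'(l)|s-l|.
\end{equation}
Given an upper bound $M$ for $u$, we write $\mathcal F_M=M^{\frac{\alpha-1}p}F_1+F_2$ and, for $B_\rho(x)\Subset\Omega$,
\[
a(x,\rho)=\Big(M^{\alpha-1}\rho^{p-n}\int_{B_\rho(x)}g^{\frac p{p-1}}\dy\Big)^{\frac1p}+\Big(\rho^{p-n}\int_{B_\rho(x)}|f|\dy\Big)^{\frac1{p-1}}.
\]
Comparing the $j$th term below with the integrals over $(2^{-j}\rho,2^{1-j}\rho)$, we get
\begin{equation}\label{sum}
\sum_{j\ge0}a(x,2^{-j}\rho)\le\gamma\mathcal F_M(2\rho).
\end{equation}

\begin{lemma}\label{energy}
Let $B=B_\rho(x_1)$, and suppose $u\le M$ in $Q=B\times(s_1,s_2)\Subset\Omega_T$. Let $l>0$ and $v=(w-l)_\pm$, and suppose $v\le N$ in $Q$. Let $\phi\in C^1([0,N])$ satisfy $\phi(0)=0$ and $\phi'>0$, and put
\[
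\Phi(v)=\int_0^v\phi(\xi)\,b'(l\pm\xi)\,\mathrm d\xi.
\]
If $\zeta$ is Lipschitz, $0\le\zeta\le1$ and $\zeta=0$ on $\partial B\times(s_1,s_2)$, then, with $a=a(x_1,\rho)$,
\begin{equation}\label{cac}
\begin{split}
&\sup_{s_1\le t\le s_2}\int_{B\times\{t\}}\Phi(v)\zeta^p\dx+\iint_Q\phi'(v)|Dv|^p\zeta^p\dxt\\
&\quad\le\gamma\int_{B\times\{s_1\}}\Phi(v)\zeta^p\dx+\gamma\iint_Q\Big(\Phi(v)|\partial_t\zeta|+\frac{\phi(v)^p}{\phi'(v)^{p-1}}|D\zeta|^p\Big)\dxt\\
&\qquad+\gamma(s_2-s_1)\rho^{n-p}\big(a^p\sup\phi'+a^{p-1}\sup\phi\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
As a function of $u$, the quantity $\Phi(v)$ has the nondecreasing derivative $\pm\phi(v)$, so it is convex. Let $h>0$. For almost every $t\in(s_1+h,s_2)$, we may use $\varphi_t=\pm\phi(v(\cdot,t))\zeta(\cdot,t)^p\in W_0^{1,p}(B)\cap L^\infty(B)$ as a time independent test function in \eqref{weak} on the interval $(t-h,t)$. By convexity,
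\[
\int_B\frac{\Phi(v(t))-\Phi(v(t-h))}h\,\zeta(t)^p\dx+\int_B\Big\langle\frac1h\int_{t-h}^t\mathbf A\,\mathrm d\tau,D\varphi_t\Big\rangle\dx\le\int_Bf\varphi_t\dx.
\]
Fix $s\in(s_1,s_2]$, integrate over $t\in(s_1+h,s)$ and let $h\to0$. Since $\mathbf A\in L^{p/(p-1)}(Q)$ and $\Phi(v)\in C([s_1,s_2];L^1(B))$, we obtain
\[
\int_B\Phi(v)\zeta^p\dx\Big|_{s_1}^s\pm\int_{s_1}^s\!\!\int_B\langle\mathbf A,D(\phi(v)\zeta^p)\rangle\dxt\le\int_{s_1}^s\!\!\int_B\big(\Phi(v)\partial_t\zeta^p+|f|\phi(v)\big)\dxt.
\]
By \eqref{Aw} and Young's inequality,
\[
\pm\langle\mathbf A,D(\phi(v)\zeta^p)\rangle\ge\frac1\gamma\phi'(v)|Dv|^p\zeta^p-\gamma\frac{\phi(v)^p}{\phi'(v)^{p-1}}|D\zeta|^p-\gamma M^{\alpha-1}g^{\frac p{p-1}}\phi'(v).
\]
The last two inequalities give \eqref{cac}.
\end{proof}

\section{The De Giorgi type lemma}

The next lemma turns smallness in measure at one time into a pointwise bound at later times. It holds for either choice of sign.

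\begin{lemma}\label{DG}
There are $\theta,\nu\in(0,1)$, depending only on the data, with the following property. Let $0<\delta\le k$, $r>0$ and
\[
S=\theta\,b'(k)\,\delta^{2-p}r^p.
\]
Suppose that $u\le M$ and $(w-k)_\pm\le\delta$ in $B_r(x_0)\times(t_0-S,t_0)\Subset\Omega_T$, that $\mathcal F_M(r)\le\nu\delta$, and that
\begin{equation}\label{slice}
\big|\{x\in B_r(x_0):(w(x,t_*)-k)_\pm>0\}\big|\le\nu|B_r(x_0)|
\end{equation}
for some $t_*\in(t_0-S,t_0-S/2)$. Then
\[
(w-k)_\pm\le\delta/2\qquad\text{a.e. in }B_{r/2}(x_0)\times(t_0-S/4,t_0).
\]
\end{lemma}

\begin{proof}
We use three constants $\kappa,\theta,\nu\in(0,1)$, which are chosen in this order. In this proof $\gamma$ does not depend on them. Put $\Lambda=b'(k)$ and $q=(p-1)(1+\frac1n)$, and fix any point $(x_1,t_1)\in B_{r/2}(x_0)\times(t_0-S/4,t_0)$.

\smallskip
Step 1: \emph{Levels and cylinders.} For $j\ge0$ let $r_j=2^{-j-1}r$, $B_j=B_{r_j}(x_1)$, $a_j=a(x_1,r_j)$ and
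\[
d_j=2^{-j-3}\delta+\frac1\kappa\sum_{i\ge0}2^{-|i-j|}a_i .
\]
By \eqref{sum}, $\sum_jd_j\le\delta/4+\gamma\nu\delta/\kappa$. Hence, if $\nu$ is small in terms of $\kappa$,
\begin{equation}\label{d}
\tfrac12d_j\le d_{j+1}\le2d_j,\qquad a_j\le\kappa d_j,\qquad\sum_{j\ge0}d_j\le\frac\delta2 .
\end{equation}
Define
\begin{gather*}
l_j=k\pm\sum_{i<j}d_i,\qquad v_j=(w-l_j)_\pm,\qquad z_j=1+\frac{v_j}{d_j},\\
\tau_j=\Lambda d_j^{2-p}r_j^p,\qquad s_j=\max\{t_*,t_1-\tau_j\},\qquad Q_j=B_j\times(s_j,t_1).
\end{gather*}
From \eqref{d} and $\delta/8\le d_0\le\delta/2$ we have
\begin{equation}\label{tau}
4^{1-p}\tau_j\le\tau_{j+1}\le\tfrac14\tau_j,\qquad\gamma^{-1}S\le\theta\tau_0\le\gamma S .
\end{equation}
We shall prove by induction that
\begin{equation}\label{Y}
Y_j:=\frac1{r_j^n\tau_j}\iint_{Q_j\cap\{v_j>0\}}z_j^q\dxt\le\kappa\qquad\text{for all }j\ge0.
\end{equation}
Since $z_0\le9$ and $t_1-s_0\le S$, we have $Y_0\le\gamma\theta$. This gives \eqref{Y} for $j=0$ if $\theta$ is small in terms of $\kappa$. Suppose now that $Y_j\le\kappa$.

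\smallskip
Step 2: \emph{The energy at scale $j$.} Take a cutoff $\zeta$ which equals $1$ on $Q_{j+1}$, vanishes for $x\notin B_j$ and for $t\le t_1-\tau_j$, and satisfies $|D\zeta|\le\gamma/r_j$ and $|\partial_t\zeta|\le\gamma/\tau_j$. We apply Lemma \ref{energy} in $Q_j$ with $l=l_j$ and
\[
\phi(\xi)=1-(1+\xi/d_j)^{-1/n}.
\]
Then $\phi\le1$, $\phi'\le1/d_j$ and
\[
\phi'(v_j)=\frac{z_j^{-1-1/n}}{nd_j},\qquad\frac{\phi(v_j)^p}{\phi'(v_j)^{p-1}}\le\gamma d_j^{p-1}z_j^q\chi_{\{v_j>0\}}.
\]
We have $k/2\le l_j\le2k$, and $w\le2k$ where $v_j>0$. Therefore \eqref{b} gives
\[
\Phi(v_j)\le|b(l_j\pm v_j)-b(l_j)|\le\gamma\Lambda v_j,
\]
while on the set $\{z_j>2\}=\{v_j>d_j\}$,
\[
\Phi(v_j)\ge\tfrac12v_j\,\phi(d_j/2)\,b'(2k)\ge\gamma^{-1}\Lambda d_jz_j .
\]
Dividing \eqref{cac} by $\Lambda d_jr_j^n=d_j^{p-1}\tau_jr_j^{n-p}$, we find
\begin{equation}\label{E}
\begin{split}
&\sup_{s_j\le t\le t_1}\frac1{r_j^n}\int_{B_j\cap\{z_j(\cdot,t)>2\}}z_j\zeta^p\dx+\frac{r_j^{p-n}}{\tau_j}\iint_{Q_j}z_j^{-1-\frac1n}|Dz_j|^p\zeta^p\dxt\\
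&\qquad\le\gamma\Big(I_j+Y_j+\Big(\frac{a_j}{d_j}\Big)^p+\Big(\frac{a_j}{d_j}\Big)^{p-1}\Big),\qquad I_j:=\frac1{d_jr_j^n}\int_{B_j\times\{s_j\}}v_j\zeta^p\dx .
\end{split}
\end{equation}
The term $I_j$ vanishes unless $t_1-\tau_j<t_*$. In that case $S/4<\tau_j\le\gamma4^{-j}S/\theta$ by \eqref{tau}, so $2^j\le\gamma\theta^{-1/2}$. Since $v_j\le v_0\le\delta$ and $d_j\ge2^{-j-3}\delta$, the hypothesis \eqref{slice} then gives
\[
I_j\le\gamma2^{j(n+1)}\nu\le\gamma\theta^{-\frac{n+1}2}\nu .
\]
We require $\nu\le\kappa\theta^{(n+1)/2}$. In view of \eqref{d} and $Y_j\le\kappa$, the right-hand side of \eqref{E} is then at most $\gamma\kappa$.

\smallskip
Step 3: \emph{The induction step.} Define $\sigma>0$ by $p\sigma=p-1-\frac1n$, so that $q=p\sigma+\frac pn$, and let $\psi=(z_j^\sigma-1)\zeta$. By \eqref{E} and $Y_j\le\kappa$,
\[
\iint_{Q_j}|D\psi|^p\dxt\le\gamma\iint_{Q_j\cap\{v_j>0\}}\big(z_j^{-1-\frac1n}|Dz_j|^p\zeta^p+r_j^{-p}z_j^q\big)\dxt\le\gamma\kappa\tau_jr_j^{n-p}.
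\]
Since $v_{j+1}=(v_j-d_j)_+$, we have $\{v_{j+1}>0\}=\{z_j>2\}$. On the part of $Q_{j+1}$ lying in this set, $\zeta=1$ and $z_{j+1}\le2z_j$, so that $z_{j+1}^q\le\gamma\psi^p(z_j\zeta^p)^{p/n}$. For almost every $t\in(s_{j+1},t_1)$, the H\"older and Sobolev inequalities and \eqref{E} therefore give
\begin{align*}
\int_{B_{j+1}\cap\{v_{j+1}>0\}}z_{j+1}^q\dx
&\le\gamma\Big(\int_{B_j}\psi^{\frac{np}{n-p}}\dx\Big)^{\frac{n-p}n}\Big(\int_{B_j\cap\{z_j>2\}}z_j\zeta^p\dx\Big)^{\frac pn}\\
&\le\gamma\kappa^{\frac pn}r_j^p\int_{B_j}|D\psi|^p\dx .
\end{align*}
Integrating in time and using \eqref{tau}, we get $Y_{j+1}\le\gamma\kappa^{1+p/n}$. We fix $\kappa$ so that $\gamma\kappa^{p/n}\le1$ for this $\gamma$, and then $\theta$ and $\nu$ as required above. This proves \eqref{Y}.

\smallskip
Step 4: \emph{Conclusion.} Let $V=((w-k)_\pm-\delta/2)_+$. By \eqref{d}, $V\le v_j\le d_jz_j$ for every $j$. Since $d_j\to0$ and $p>2$, the cylinder $B_j\times(t_1-r_j^p,t_1)$ lies in $Q_j$ for large $j$. By \eqref{Y} and $q>p-2$,
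\[
\frac1{r_j^{n+p}}\int_{t_1-r_j^p}^{t_1}\int_{B_j}V^q\dxt\le\kappa\Lambda d_j^{q+2-p}\longrightarrow0 .
\]
This holds at every point $(x_1,t_1)$ of $B_{r/2}(x_0)\times(t_0-S/4,t_0)$. By the differentiation theorem, $V=0$ almost everywhere in that cylinder.
\end{proof}

\section{The decay of the oscillation}

From now on $\theta$ and $\nu$ are the constants of Lemma \ref{DG}, and balls are centred at $x_0$. Let $\eta\in(0,\frac14)$ be a constant, to be fixed in Lemma \ref{good}, with
\begin{equation}\label{eta}
(2\eta)^{p-2}\le\tfrac12 .
\end{equation}
Given $r>0$ and $0\le\mu^-<\mu^+$, we set $\omega=\mu^+-\mu^-$, $\epsilon=\eta\omega$, $M=b(\mu^+)$ and
\begin{equation}\label{cyl}
S=\theta\,b'(\mu^+-\epsilon)\,\epsilon^{2-p}r^p,\qquad\mathcal Q=B_{2r}\times(t_0-S,t_0).
\end{equation}
Throughout this section we assume that
\begin{equation}\label{hyp}
\mathcal Q\Subset\Omega_T,\qquad\mu^-\le w\le\mu^+\ \text{ in }\mathcal Q,\qquad\mathcal F_M(4r)\le\nu\epsilon .
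\end{equation}
The midpoint $l=\mu^-+\omega/2$ satisfies $l\ge\mu^+/2$, so \eqref{b} gives
\begin{equation}\label{mid}
b'(l)\le2b'(\mu^+-\epsilon).
\end{equation}

\begin{lemma}\label{good}
The constant $\eta$ can be chosen, depending only on the data, so that for some $t_*\in(t_0-S,t_0-S/2)$ at least one of the sets
\[
E_+=\{x\in B_r:w(x,t_*)>\mu^+-\epsilon\},\qquad E_-=\{x\in B_r:w(x,t_*)<l\}
\]
has measure at most $\nu|B_r|$.
\end{lemma}

\begin{proof}
In this proof $\gamma$ does not depend on $\eta$. Let $v=(w-l)_+\le\omega/2$, and for $0\le\xi\le\omega/2$ put
\[
y(\xi)=\tfrac\omega2+\epsilon-\xi\ge\epsilon,\qquad\phi(\xi)=y(\xi)^{1-p}-y(0)^{1-p}.
\]
Then $\phi'=(p-1)y^{-p}\le\gamma\epsilon^{-p}$, $\phi\le\epsilon^{1-p}$ and $\phi^p\le(\phi')^{p-1}$. Moreover, by \eqref{mid},
\[
\Phi(v)\le b'(l)\frac{\epsilon^{2-p}}{p-2}\le\gamma Sr^{-p}.
\]
We apply Lemma \ref{energy} in $\mathcal Q$ with a time independent cutoff $\zeta$ such that $\zeta=1$ on $B_r$ and $|D\zeta|\le\gamma/r$. By \eqref{sum} and \eqref{hyp}, $a(x_0,2r)\le\gamma\epsilon$. Hence every term on the right-hand side of \eqref{cac} is at most $\gamma Sr^{n-p}$, and the function $L=\log\big(y(0)/y(v)\big)$ satisfies
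\[
\int_{t_0-S}^{t_0}\int_{B_r}|DL|^p\dxt\le\gamma Sr^{n-p}.
\]
Choose $t_*\in(t_0-S,t_0-S/2)$ with $L(\cdot,t_*)\in W^{1,p}(B_r)$ and $\int_{B_r}|DL(\cdot,t_*)|^p\dx\le\gamma r^{n-p}$. Let $\bar L$ be the mean of $L(\cdot,t_*)$ over $B_r$. At time $t_*$ we have $L=0$ on $E_-$. On $E_+$ we have $y(v)<2\epsilon$, hence $L\ge\log\frac1{4\eta}$. By the Poincar\'e inequality,
\[
\min\{|E_+|,|E_-|\}\log\frac1{4\eta}\le\int_{B_r}|L(x,t_*)-\bar L|\dx\le\gamma|B_r| .
\]
It suffices to take $\eta$ so small that \eqref{eta} holds and $\log\frac1{4\eta}\ge\gamma/\nu$.
\end{proof}

\begin{proposition}\label{decay}
Under the assumptions \eqref{hyp}, one of the inequalities
\[
w\le\mu^+-\tfrac12\eta\omega,\qquad w\ge\mu^-+\tfrac12\eta\omega
\]
holds almost everywhere in $B_{r/2}\times(t_0-S/4,t_0)$.
\end{proposition}

\begin{proof}
If $|E_+|\le\nu|B_r|$, then Lemma \ref{DG} with the upper sign, $k=\mu^+-\epsilon$ and $\delta=\epsilon$ gives the first inequality.

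Otherwise $|E_-|\le\nu|B_r|$. Consider the continuous function
\[
\delta\longmapsto\theta\,b'(\mu^-+\delta)\,\delta^{2-p}r^p .
\]
At $\delta=\epsilon$ it is at least $S$, because $\mu^-+\epsilon\le\mu^+-\epsilon$. At $\delta=\omega/2$ it is at most $2(2\eta)^{p-2}S\le S$, by \eqref{mid} and \eqref{eta}. So it equals $S$ for some $\delta\in[\epsilon,\omega/2]$. Put $k=\mu^-+\delta$. Then $\delta\le k\le l$, so the set in \eqref{slice}, taken with the lower sign, is contained in $E_-$. Also $(w-k)_-\le\delta$ in $\mathcal Q$, and $\mathcal F_M(r)\le\nu\delta$. Lemma \ref{DG} gives $w\ge\mu^-+\delta/2$, which implies the second inequality.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{estimate}]
For a small constant $c\in(0,\frac14]$, put
\[
r_j=4^{-j}cR,\qquad\omega_j=(1-\eta/2)^jM^\alpha .
\]
Starting from $[\mu_0^-,\mu_0^+]=[0,M^\alpha]$, we construct nested intervals $[\mu_j^-,\mu_j^+]$ of length $\omega_j$ such that
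\begin{equation}\label{ind}
\mu_j^-\le w\le\mu_j^+\qquad\text{in }\mathcal Q_j .
\end{equation}
Here $\mathcal Q_j$ and its height $S_j$ are given by \eqref{cyl} with $r=r_j$ and $\mu^\pm=\mu_j^\pm$. The height $S_0$ is a constant multiple of $M^{3-m-p}r_0^p$. Since $\mu_j^+\le M^\alpha$ and $\omega_j\le M^\alpha$, we also have $S_j\ge\gamma^{-1}M^{3-m-p}r_j^p$. We can therefore fix $c$, depending only on the data, so that
\begin{equation}\label{incl}
\mathcal Q_0\subset Q_R,\qquad Q_{cr_j}\subset\mathcal Q_j .
\end{equation}
In particular \eqref{ind} holds for $j=0$.

Suppose that \eqref{ind} holds for some $j$, and let $M_j=b(\mu_j^+)$. If $\mathcal F_{M_j}(R)\le\nu\eta\omega_j$, then Proposition \ref{decay} yields a subinterval $[\mu_{j+1}^-,\mu_{j+1}^+]$ of length $\omega_{j+1}$ which contains the values of $w$ in $B_{r_j/2}\times(t_0-S_j/4,t_0)$. As $\eta<\frac14$,
\[
\mu_{j+1}^+-\eta\omega_{j+1}\ge\tfrac12\mu_j^+,\qquad\omega_{j+1}\ge\tfrac12\omega_j .
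\]
By \eqref{b} it follows that $S_{j+1}\le2\cdot2^{p-2}4^{-p}S_j\le S_j/4$. Thus $\mathcal Q_{j+1}$ lies in that cylinder, and \eqref{ind} holds for $j+1$.

If instead $\mathcal F_{M_j}(R)>\nu\eta\omega_j$, we stop. In this case the number $D_j=b(\mu_j^+)-b(\mu_j^-)$, which bounds the oscillation of $u$ in $\mathcal Q_j$, is controlled by the potentials. Indeed, \eqref{b} and $0<D_j\le M_j$ give
\[
D_j\le M_j^{1-\alpha}\omega_j\le\gamma\Big(M_j^{\frac{1-m}p}F_1(R)+M_j^{1-\alpha}F_2(R)\Big)\le\gamma\Big(D_j^{\frac{1-m}p}F_1(R)+D_j^{1-\alpha}F_2(R)\Big),
\]
and therefore
\begin{equation}\label{stop}
D_j\le\gamma\Big(F_1(R)^{\frac p{p+m-1}}+F_2(R)^{\frac{p-1}{p+m-2}}\Big).
\end{equation}

Define $\beta$ by $4^{-\beta}=(1-\eta/2)^{1/\alpha}$. For $\rho>c^2R$ the estimate \eqref{osc} follows from $0\le u\le M$. For $\rho\le c^2R$, let $j$ be the largest index with $\rho\le cr_j$. If the construction stops before reaching $j$, then \eqref{osc} follows from \eqref{incl} and \eqref{stop}. Otherwise $Q_\rho\subset\mathcal Q_j$, and
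\[
\essosc_{Q_\rho}u\le D_j\le\omega_j^{1/\alpha}=4^{-j\beta}M\le\gamma M(\rho/R)^\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\subset\Omega_T$ be compact, and let $M>0$ bound $u$ in a neighbourhood of $K$. For small $\rho$ we apply \eqref{osc} with $R=\sqrt\rho$. It shows that the essential oscillation of $u$ in $Q_\rho$ tends to zero as $\rho\to0$, uniformly over all vertices $(x_0,t_0)$ near $K$. Each point of $K$ is the centre of such a cylinder $Q_\rho$. Hence $u$ agrees almost everywhere with a function that is continuous in $\Omega_T$.
\end{proof}

\end{document}
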